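\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\metric}{\mathcal{M}}
\newcommand{\dist}{\operatorname{d}_{\metric}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\lip}[1]{\|#1\|_{\mathrm{Lip}}}

\title{Near Neighbor Search in $\ell_p$ via Median Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kush, Nikolov, and Tang (SoCG 2021) gave a near neighbor search (NNS) data structure for $\ell_p^d$, $p\ge 2$, with approximation $O(p/\varepsilon)$, polynomial pre-processing, space about $n^{1+\varepsilon}$, and query time about $n^{\varepsilon}$. Their proof passes through average distortion embeddings, a weak variant of these embeddings, and locality sensitive hashing for $\ell_1$.

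We give a self-contained proof of about a page that uses none of these tools. The data structure is a forest of randomized $k$-d trees. Each node splits its points according to which coordinate is farthest from its median after a random rescaling, and on which side. The approximation is $1+4p/\varepsilon$, the pre-processing time is $O(dn^{1+\varepsilon}\log n)$, and one forest serves all distance scales. Separately, we give a short proof of the same authors' general reduction from NNS to embeddings with average distortion $D$, and improve its approximation from $O(D(1+\log D)/\varepsilon)$ to $O(D/\varepsilon)$.
\end{abstract}

\section{Introduction}

Nearest neighbor search asks us to store a set $P$ of $n$ points from a metric space so that the point of $P$ closest to a query can be found much faster than by scanning $P$. In high dimension one settles for an approximate answer, and usually also fixes the distance scale in advance.

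\begin{definition}
Let $P$ be an $n$-point subset of a metric space $(\metric,\dist)$. A randomized data structure solves the $(c,r)$-near neighbor search ($(c,r)$-NNS) problem for $P$ if, for each query $q\in\metric$ within distance $r$ of some point of $P$, it returns a point of $P$ within distance $cr$ of $q$ with probability at least $\frac23$.
\end{definition}

For $\ell_1^d$ and $\ell_2^d$, locality sensitive hashing (LSH), due to Indyk and Motwani~\cite{IM98}, gives constant approximation with nearly linear space and sub-linear query time. For $\ell_p^d$ with $p>2$, Andoni, Naor, Nikolov, Razenshteyn, and Waingarten~\cite{ANNRW18} used data-dependent partitions to get approximation $O(p/\varepsilon)$ with space $n^{1+\varepsilon}$ and query time $n^\varepsilon$, up to factors polynomial in $d$ and $\log n$. Their pre-processing takes time exponential in $d$. Kush, Nikolov, and Tang~\cite{KNT21} achieved the same bounds with polynomial pre-processing, by way of a general reduction from NNS to average distortion embeddings. Andoni and Cheikhi~\cite{AC21} independently found such a reduction, with a weaker approximation.

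Later work has pursued other trade-offs. Bao, Baweja, Menand, Waingarten, White, and Zhang~\cite{BBMWWZ24} use average-distortion sketches to get any sufficiently large approximation $c$, with space $d\,n^{O(p/c)\log(1/\varepsilon)}$. Andoni and Shekel Nosatzki~\cite{AN25} reach approximation $O(\log p)$ by combining average embeddings into similarity measures, such as the weighted Jaccard coefficient, with a new search algorithm for such embeddings.\footnote{We did not have access to the full text of~\cite{AN25}, and describe only its announced results.} Recursive embeddings give data structures with query time $\poly(d\log n)$ and larger approximation~\cite{KPS25,KP26}. Our aim is different: we ask \emph{how little is needed to prove the $O(p/\varepsilon)$ bound with polynomial pre-processing.}

\subsection{Our Results on Near Neighbor Search}

We prove the main theorem of~\cite{KNT21} in the following stronger form.

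\begin{theorem}\label{thm:ellp}
Let $p\ge 1$, $\varepsilon\in(0,1]$, and $c=1+4p/\varepsilon$. Any $n$-point set $P\subseteq \ell_p^d$ admits a data structure that solves the $(c,r)$-NNS problem for every $r\ge 0$, and has
\begin{itemize}
    \item pre-processing time $O(d\,n^{1+\varepsilon}\log n)$;
    \item space $O(d\,n^{1+\varepsilon})$;
    \item query time $O(d\,n^{\varepsilon}\log n)$.
\end{itemize}
\end{theorem}

Neither the data structure nor its query algorithm uses $r$. It therefore finds $c$-approximate \emph{nearest} neighbors directly, with no reduction to a single scale and no assumption on the diameter of $P$.

The proof of Theorem~\ref{thm:ellp} bypasses the general reduction of~\cite{KNT21}. That reduction has other uses, notably for Schatten norms, so we give it a short proof as well. Following Rabinovich~\cite{Rab08}, we say that a non-constant Lipschitz map $f:\metric\to\ell_1^d$ has \emph{average distortion} $D$ with respect to a finite set $Q\subseteq\metric$ if
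\[
\E_{x,y\in Q}\|f(x)-f(y)\|_1\ \ge\ \frac{\lip{f}}{D}\,\E_{x,y\in Q}\dist(x,y).
\]
Here $x$ and $y$ are independent and uniform in $Q$, and $\lip{f}$ is the Lipschitz constant of $f$ on all of $\metric$.

\begin{theorem}\label{thm:general}
Let $d\in\poly(\dim\metric)$. Assume that, given any $Q\subseteq \metric$ of size at most $n$, one can find in time $T$ a map $f:\metric\to\ell_1^d$ with average distortion $D$ with respect to $Q$, whose description length and evaluation time are $\poly(\dim\metric)$. Let $\varepsilon\in(0,1]$, $\Delta\ge r>0$, $c=1+8D/\varepsilon$, and $L=\frac{\Delta}{r}\log n$. Then any $n$-point set $P\subseteq\metric$ of diameter at most $\Delta$ admits a $(c,r)$-NNS data structure with
\begin{itemize}
    \item pre-processing time $O(L\,T\poly(n\dim\metric))$;
    \item space $O(n^{1+\varepsilon}L\poly(\dim\metric))$;
    \item query time $O(n^{\varepsilon}L\poly(\dim\metric))$.
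\end{itemize}
\end{theorem}

In~\cite{KNT21} the approximation is $O(D(1+\log D)/\varepsilon)$, and the factor $L$ appears as $\log_{1/b}n$, where $1-b=\Omega(r/\Delta)$.

\subsection{Notation and assumptions}

We assume $n\ge2$. Space is measured in words, and a word holds a real number. Arithmetic, powers, logarithms, and sampling a uniform number in $[0,1]$ take unit time; a remark at the end of Section~\ref{sec:ellp} shows that approximate arithmetic suffices for Theorem~\ref{thm:ellp}. As in~\cite{KNT21}, a general metric space comes with a parameter $\dim\metric$ such that storing a point and computing a distance both cost $\poly(\dim\metric)$. We write $B(z,s)$ for the closed ball of radius $s$ around $z$.

\subsection{Techniques}

The proof in~\cite{KNT21} first shows that a radially rescaled Mazur map, centered at the coordinate-wise median, embeds $\ell_p^d$ into $\ell_1^d$ with average distortion $O(p)$. It converts this into an embedding with weak average distortion, using an extra argument to avoid losing a factor $\log p$. It then composes the embedding with an LSH family for $\ell_1^d$, and conditions the hash function on being balanced. The result is used in a decision tree that treats dense balls separately.

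We replace this chain by one explicit hash function. Center the points at their coordinate-wise median $t$. Let each point $x$ pick a coordinate $i$ with probability proportional to $|x_i-t_i|^p$, using shared randomness, and hash $x$ to $i$ together with the sign of $x_i-t_i$. Each bucket lies on one side of a median, so the partition is \emph{always} balanced. Close points tend to pick the same coordinate unless they are near $t$. A query near $t$ is answered by the data point closest to $t$, so the same kind of node handles dense and sparse point sets.

The ingredients are known. Splitting at medians goes back to $k$-d trees~\cite{Ben75}, and centering at the coordinate-wise median for this problem is from~\cite{KNT21}. Rescaling by exponential random variables is the randomized embedding of $\ell_p$ into $\ell_\infty$ from~\cite{And09}. The sketches of~\cite{BBMWWZ24} combine this rescaling with median centering, and look for a large coordinate certifying that two points are far apart. Our collision estimate is the usual one for weighted MinHash~\cite{Bro97,MJ18}, and as noted above, the associated Jaccard coefficient is used for NNS in~\cite{AN25}. The induction on a success probability of $|Q|^{-\varepsilon}$ is as in~\cite{ANNRW18,KNT21}. Our contribution is to observe that the index and sign of the largest rescaled coordinate, with one stored point per node, already make up the whole data structure.

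For Theorem~\ref{thm:general} we keep the dense-ball step of~\cite{ANNRW18,KNT21}, but require balance only in expectation, in the form used by Andoni and Beaglehole~\cite{AB22} for Hamming space. A single random threshold cut then suffices, and weak average distortion is not needed.

\section{Median Trees for $\ell_p$ Spaces}\label{sec:ellp}

In this section we define the hash family and use it to prove Theorem~\ref{thm:ellp}. Throughout, $\|\cdot\|$ is the $\ell_p$ norm.

\subsection{A Data-Dependent Hash Family}

Let $Q\subseteq\R^d$ be finite and non-empty, and let $t$ be its coordinate-wise median: $t_i$ is the $\lceil |Q|/2\rceil$-th smallest of the numbers $x_i$, $x\in Q$. Draw independent exponential random variables $E_1,\dots,E_d$ of mean $1$, and define, for $x\in\R^d$,
\begin{equation}\label{eq:hash}
h(x)=\bigl(i,\ \sign(x_i-t_i)\bigr),\qquad\text{where $i$ is the first index maximizing }\ \frac{|x_i-t_i|^p}{E_i}.
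\end{equation}

\begin{lemma}\label{lm:hash}
The function $h$ has the following properties.
\begin{enumerate}
\item[(a)] It maps at most $|Q|/2$ points of $Q\setminus\{t\}$ to any one value.
\item[(b)] For all $x,y\in\R^d$ with $x\ne t$, we have $\displaystyle \Pr[h(x)=h(y)]\ge 1-p\,\frac{\|x-y\|}{\|x-t\|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\neq t$, the sign in $h(x)$ is non-zero. At most $|Q|/2$ points of $Q$ have $x_i>t_i$, and at most $|Q|/2$ have $x_i<t_i$. This proves (a).

For (b), translate so that $t=0$, and put
\[
a_i=\begin{cases}\min\{|x_i|,|y_i|\}&\text{if }x_iy_i>0,\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad b_i=\max\{|x_i|,|y_i|\}.
\]
Then $0\le b_i-a_i\le|x_i-y_i|$, so $\|b\|-\|a\|\le\|x-y\|$. Also $\|b\|\ge\|x\|>0$.

For each $i$ with $a_i>0$, let $A_i$ be the event that $a_i^p/E_i>b_j^p/E_j$ for all $j\ne i$. On $A_i$, both $x$ and $y$ pick the index $i$, and their signs there agree. Hence the events $A_i$ are disjoint, and each implies $h(x)=h(y)$. Conditioning on $E_i=s$ gives
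\[
\Pr[A_i]=\int_0^\infty e^{-s}\prod_{j\ne i}e^{-s\,b_j^p/a_i^p}\,ds
=\frac{a_i^p}{a_i^p+\sum_{j\neq i}b_j^p}\ \ge\ \frac{a_i^p}{\|b\|^p}.
\]
Summing over $i$ and applying Bernoulli's inequality, we get
\[
\Pr[h(x)=h(y)]\ \ge\ \left(\frac{\|a\|}{\|b\|}\right)^p\ \ge\ 1-p\,\frac{\|b\|-\|a\|}{\|b\|}\ \ge\ 1-p\,\frac{\|x-y\|}{\|x\|}.\qedhere
\]
\end{proof}

\subsection{The Data Structure: Proof of Theorem~\ref{thm:ellp}}

\paragraph{Pre-processing:} A \emph{median tree} for a non-empty set $Q$ is built as follows.
\begin{enumerate}
\item Compute the coordinate-wise median $t$ of $Q$, and a point $z\in Q$ closest to $t$.
\item Sample $h$ as in \eqref{eq:hash}, and store $z$ and $h$ at the root.
\item Partition $Q\setminus\{z\}$ by the value of $h$. For each non-empty part, build a median tree with fresh randomness, and attach it as the child labeled by that value.
\end{enumerate}
If $t\in Q$ then $z=t$, so by Lemma~\ref{lm:hash}(a) every part has at most $|Q|/2$ points. The data structure consists of $\lceil 2n^\varepsilon\rceil$ independent median trees for $P$.

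\paragraph{Querying:} Given $q$, walk down each tree from the root, moving at each node to the child labeled $h(q)$, until there is no such child. Among the points $z$ stored at the visited nodes, return the one closest to $q$.

\paragraph{Correctness:} Fix $q\in\R^d$ and $x^*\in P$ with $\|q-x^*\|\le r$.

\begin{claim}\label{cl:ellp}
If $x^*\in Q$, then with probability at least $|Q|^{-\varepsilon}$ the walk in a median tree for $Q$ visits a node whose point $z$ satisfies $\|q-z\|\le cr$.
\end{claim}

\begin{proof}
We use induction on $|Q|$. If the point $z$ at the root satisfies $\|q-z\|\le cr$, we are done; this covers the case $|Q|=1$. Otherwise $x^*\neq z$, and, since $z$ is at least as close to $t$ as $x^*$ is,
\[
cr<\|q-z\|\le\|q-x^*\|+\|x^*-t\|+\|t-z\|\le r+2\|x^*-t\|.
\]
Thus $\|x^*-t\|>2pr/\varepsilon$. By Lemma~\ref{lm:hash}(b), $h(q)=h(x^*)$ with probability at least $1-\varepsilon/2$, which is at least $2^{-\varepsilon}$ by convexity. When this happens, the walk enters a tree for a set that contains $x^*$ and has at most $|Q|/2$ points. By induction, the probability of success is at least $2^{-\varepsilon}(|Q|/2)^{-\varepsilon}=|Q|^{-\varepsilon}$.
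\end{proof}

By the claim, all the trees fail with probability at most $(1-n^{-\varepsilon})^{2n^\varepsilon}\le e^{-2}<\frac13$.

\paragraph{Time and Space Analysis:} A tree has depth at most $\log_2 n$. It has exactly $n$ nodes, since each point of $P$ serves as $z$ once. A node stores $z$, $t$, $E_1,\dots,E_d$, and an array of $2d$ child pointers. So a tree takes $O(dn)$ space, and a walk takes $O(d\log n)$ time. With linear-time selection~\cite{BFPRT73}, the node for $Q$ is built in time $O(d|Q|)$. The sets on one level are disjoint, so a tree is built in time $O(dn\log n)$. Multiplying by the number of trees proves Theorem~\ref{thm:ellp}.\qed

\begin{remark}
Exact arithmetic is not essential. Suppose that the computed value of each score in \eqref{eq:hash} lies between $\lambda=1-\varepsilon/4$ times its true value and its true value. Lemma~\ref{lm:hash}(a) is unaffected. Replacing $a_i^p$ by $\lambda a_i^p$ in the definition of $A_i$ shows that the bound in (b) is only multiplied by $\lambda$. As $\lambda^2\ge1-\varepsilon/2$, Claim~\ref{cl:ellp} holds with $c=1+8p/\varepsilon$. Computing distances only up to a factor of $2$ costs another constant factor in $c$.
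\end{remark}

\section{From Average Distortion Embeddings to NNS}

We now prove Theorem~\ref{thm:general}. This section is independent of the previous one. Set
\[
R=\frac{4Dr}{\varepsilon},\qquad \gamma=\frac{r}{2d\Delta}\le\frac12,\qquad\text{and note that } cr=2R+r.
\]
Fix a query $q\in\metric$ and a point $x^*\in P$ with $\dist(q,x^*)\le r$; the algorithms below do not depend on them.

\subsection{A Random Cut}

Let $Q\subseteq P$ satisfy $\E_{x,y\in Q}\dist(x,y)\ge R$, and let $f$ be the embedding for $Q$. Let $I_i$ be the shortest interval containing $f(x)_i$ for all $x\in Q$, and let $Z=\sum_i|I_i|$, which is positive by the definition of average distortion. Pick $i$ with probability $|I_i|/Z$, and pick $\theta$ uniformly from $I_i$. Let $h(x)=1$ if $f(x)_i>\theta$, and $h(x)=0$ otherwise. This is the standard random cut of a bounding box (see, e.g.,~\cite{GMRS16}).

\begin{lemma}\label{lm:cut}
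Suppose $x^*\in Q$. Let $Q'=\{y\in Q:h(y)=h(x^*)\}$, and let $A$ be the event $h(q)=h(x^*)$. Then
\[
\E\,|Q'|\le(1-\gamma)|Q|\qquad\text{and}\qquad\E\bigl[\mathbf 1_A\,|Q'|^{-\varepsilon}\bigr]\ge|Q|^{-\varepsilon}.
\]
\end{lemma}

\begin{proof}
Rescaling $f$ does not change the distribution of $h$, so assume $\lip{f}=1$. Then $Z\le d\Delta$. Points $x,y\in\metric$ are separated by $h$ with probability at most $\|f(x)-f(y)\|_1/Z$, with equality if $x,y\in Q$. In particular, $\Pr[\bar A]\le r/Z$. Let $\sigma=1-|Q'|/|Q|$. By the triangle inequality,
\[
\E\,\sigma=\frac{\E_{y\in Q}\|f(x^*)-f(y)\|_1}{Z}\ \ge\ \frac{\E_{x,y\in Q}\|f(x)-f(y)\|_1}{2Z}\ \ge\ \frac{R}{2DZ}=\frac{2r}{\varepsilon Z}.
\]
The right-hand side is at least $\gamma$, which gives the first inequality. For the second, note that
\[
\mathbf 1_A(1-\sigma)^{-\varepsilon}\ \ge\ \mathbf 1_A(1+\varepsilon\sigma)\ \ge\ 1+\varepsilon\sigma-2\cdot\mathbf 1_{\bar A},
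\]
and the last expression has expectation at least $1+2r/Z-2r/Z=1$.
\end{proof}

\subsection{The Data Structure: Proof of Theorem~\ref{thm:general}}

\paragraph{Pre-processing and Querying:} The tree for a set $Q\subseteq P$ with budget $\ell$ is empty if $Q=\emptyset$ or $\ell=0$. Otherwise its root is of one of two kinds, and its subtrees have budget $\ell-1$.
\begin{itemize}
\item If some $z\in Q$ has $|Q\cap B(z,2R)|\ge|Q|/2$, store $z$ and recurse on $Q\setminus B(z,2R)$. A query returns $z$ if $\dist(q,z)\le cr$, and otherwise moves to the subtree.
\item If there is no such $z$, then $\E_{x,y\in Q}\dist(x,y)\ge R$. Sample and store a cut $h$ as above, and recurse on its two sides. A query moves to the side given by $h(q)$.
\end{itemize}
We build $\lceil4n^\varepsilon\rceil$ independent trees for $P$, each with budget $k=\lceil\gamma^{-1}\ln(2n^2)\rceil$, and query all of them.

\paragraph{Correctness:} Every returned point is within distance $cr$ of $q$, so we only need to show that some tree returns a point.

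\begin{claim}
If $x^*\in Q$, the tree for $Q$ with budget $\ell$ returns a point with probability at least $|Q|^{-\varepsilon}-(1-\gamma)^\ell|Q|$.
\end{claim}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ the bound is not positive. At a root of the first kind, either $z$ is returned, or $\dist(x^*,z)>cr-r=2R$. In the latter case the query moves to a set that contains $x^*$ and has at most $|Q|/2\le(1-\gamma)|Q|$ points, and the induction hypothesis gives the bound. At a root of the second kind, the induction hypothesis and Lemma~\ref{lm:cut} show that the probability is at least
\[
\E\Bigl[\mathbf 1_A\bigl(|Q'|^{-\varepsilon}-(1-\gamma)^{\ell-1}|Q'|\bigr)\Bigr]\ \ge\ |Q|^{-\varepsilon}-(1-\gamma)^{\ell}|Q|.\qedhere
\]
\end{proof}

Since $(1-\gamma)^kn\le\frac1{2n}\le\frac12n^{-\varepsilon}$, each tree succeeds with probability at least $\frac12n^{-\varepsilon}$. All of them fail with probability at most $e^{-2}<\frac13$.

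\paragraph{Time and Space Analysis:} A tree has at most $k=O(dL)$ levels. The sets on one level are disjoint, so each level has at most $n$ nodes. A node is built in time $T+n^2\poly(\dim\metric)$, and costs $\poly(\dim\metric)$ to store or to visit. Multiplying by the number of trees proves Theorem~\ref{thm:general}.\qed

\section{Conclusion and Open Problems}

Approximation $O(p/\varepsilon)$ for NNS in $\ell_p^d$ follows from a single collision estimate and an induction on the size of the point set. We have not reproved the embedding theorems of~\cite{KNT21}, which are of independent interest and are still needed for the applications to Schatten norms. Lemma~\ref{lm:hash} relies on a fixed coordinate system, which suggests a first question.

\begin{problem}
Is there an analogue of Lemma~\ref{lm:hash} for the Schatten-$p$ norms, $p>2$, in which the center and the hash function are computable in polynomial time?
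\end{problem}

It would also be interesting to match the approximation of~\cite{AN25} while keeping the features of median trees.

\begin{problem}
Can approximation $O(\log p)$ be achieved by a forest of linear-size trees that does not depend on the scale $r$?
\end{problem}

\end{document}
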